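\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\title[Rank-finiteness in odd degree]{Rank-finiteness for fusion categories with dimension in a field of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

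\begin{document}

\begin{abstract}
It is not known whether there are only finitely many fusion categories of each rank. We prove that this holds among the categories whose Frobenius--Perron dimension lies in a given number field with no real quadratic subfield, and in particular in a given field of odd degree. We also show that in each rank only finitely many fields of prime degree are generated by such a dimension. Hence only finitely many fusion categories of each rank have dimension of odd prime degree. These results require no braiding, unitarity or pivotal structure. For spherical categories of odd global dimension, we settle the quadratic case as well.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \textit{fusion category} is a $\cc$-linear rigid tensor category which is semisimple, has a simple unit, and has finitely many isomorphism classes of simple objects. The number of these classes is its \textit{rank}. Ostrik classified the fusion categories of rank $2$ in \cite{O1} and the pivotal ones of rank $3$ in \cite{O3}. In rank $4$, Larson \cite{Lar} reduced the non-self-dual pseudo-unitary case to seven Grothendieck rings, and Dong, Palcoux and Plessis \cite{DPP} have now found all the Grothendieck rings in the pivotal case.

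Each of these classifications ends in a finite list, and the basic question behind them, raised in \cite{O1}, is whether this happens in every rank. The answer is known to be yes for categories of integer Frobenius--Perron dimension \cite[Proposition 8.38]{ENO}, for modular categories \cite{BNRW}, and more generally for braided and $G$-crossed braided categories \cite{JMNR}. Here we extend the first of these results from $\qq$ to every number field without a real quadratic subfield. To our knowledge it was not known for any real abelian field other than $\qq$.

The Grothendieck ring $K(\C)$ of a fusion category $\C$ is a \textit{based ring} \cite{Lu}, and each based ring comes from at most finitely many categories \cite{ENO}. For based rings themselves, the finiteness we want is false. Consider the ring $R$ in Table \ref{example}, which comes from quantum $\mathfrak{sl}_2$ at a seventh root of unity.

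\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c}
$\cdot$ & $\one$ & $X$ & $Y$ \\ \hline\hline
$\one$ & $\one$ & $X$ & $Y$ \\ \hline
$X$ & $X$ & $\one+Y$ & $X+Y$ \\ \hline
$Y$ & $Y$ & $X+Y$ & $\one+X+Y$
\end{tabular}
\vspace{4pt}
\caption{A Based Ring of Cubic Dimension}
\label{example}
\end{table}

\noindent
The element $Y$ has dimension $d\approx 2.247$, and its inverse $Y-X$ has spectral radius less than $2$. So $Y^n-Y^{-n}$ has nonnegative coefficients for large $n$. Adjoining an element $Z$ with $Z^2=\one+(Y^n-Y^{-n})Z$ then gives a based ring of rank $6$ and dimension $(1+d^{2n})\FPdim(R)$. All of these dimensions lie in the cubic field $\qq(\cos(2\pi/7))$.

The proof over $\qq$ uses the \textit{formal codegrees} of $\C$. These are algebraic integers, among them $\FPdim(\C)$, whose reciprocals add up to $1$ when counted with suitable multiplicities. In positive integers such an equation has finitely many solutions of each length, as Landau \cite{Lan} observed. In a totally real Galois field $L\neq\qq$ it has infinitely many, even under Ostrik's condition \cite{O2} that each formal codegree divide its conjugates: take the conjugates of $\tr_{L/\qq}(u)/u$ for any totally positive unit $u$. Our main result is that finiteness nevertheless survives.

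\begin{thm}\label{main}
Let $r\geq 1$. Each of the following classes contains only finitely many fusion categories $\C$ of rank $r$, up to equivalence:
\begin{enumerate}
\item those with $\FPdim(\C)\in L$, where $L\subset\cc$ is a given number field with no real quadratic subfield;
\item those for which $\FPdim(\C)$ has odd prime degree over $\qq$;
\item those with $\FPdim(\C)\in\qq(\zeta_{p^k})$ for some prime $p\equiv 3 \pmod 4$ and some $k$.
\end{enumerate}
\end{thm}

In (2) and (3) the field is allowed to vary. For instance, there is no infinite family of bounded rank whose dimensions are cubic irrationalities. Over an arbitrary field, we show that real quadratic subfields are the only possible source of an infinite family.

\begin{thm}\label{anyfield}
Let $L\subset\cc$ be a number field, and let $L_2$ be the field generated by its real quadratic subfields. Every fusion category $\C$ of rank $r$ with $\FPdim(\C)\in L$ has a fusion subcategory $\D$ such that
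\[\FPdim(\C)/\FPdim(\D)\in L_2\]
and $\FPdim(\D)$ is bounded in terms of $L$ and $r$.
\end{thm}

We say that a spherical fusion category has \textit{odd dimension} if the norm of its global dimension is odd. For these categories we can handle a quadratic subfield too.

\begin{thm}\label{odd}
Let $r\geq 1$. Each of the following classes contains only finitely many spherical fusion categories $\C$ of rank $r$ and odd dimension, up to equivalence:
\begin{enumerate}
\item those with $\FPdim(\C)\in L$, where $L\subset\cc$ is a given number field with at most one real quadratic subfield;
\item those for which $\FPdim(\C)$ has prime degree over $\qq$;
\item those with $\FPdim(\C)\in\qq(\zeta_{p^k})$ for some prime power $p^k$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not prove rank-finiteness in full. In particular, we leave open the case of a real quadratic field without the assumption of odd dimension (see Remark \ref{pell}), and the case of all fields of a composite odd degree taken together. The bound in Theorem \ref{anyfield} rests on the subspace theorem and is not effective.
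\end{rem}

The idea is as follows. In an infinite family, some formal codegree $f$ stays bounded while a conjugate $\sigma(f)$ grows. The ratios $f/\sigma(f)$ are units, and they are the eigenvalues of a single central element of $K(\C)$. If one of them is large, the idempotent that cuts it out has small trace, and hence a large denominator. This forces the units to be congruent to one another modulo large ideals. The same is then true of all their conjugates at once, and away from real quadratic fields this contradicts a theorem of Corvaja and Zannier \cite{CZ} on greatest common divisors.

Section \ref{units} constructs these central elements, and section \ref{red} reduces finiteness to a comparison of conjugate formal codegrees. In section \ref{fixed} we prove Theorems \ref{main}(1) and \ref{anyfield}. In section \ref{varying} we use the twists of the Drinfeld center to limit the fields that can occur, which gives the rest of Theorem \ref{main}. Section \ref{oddsec} proves Theorem \ref{odd}. Two number-theoretic estimates are stated where they are needed and proved in section \ref{nt}.

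\section{Central Units in Based Rings}\label{units}

In this section $\C$ is any fusion category of rank $r$. We write $\Gamma=\gal(\overline{\qq}/\qq)$.

\subsection{Formal Codegrees}
The algebra $K(\C)\otimes\cc$ is semisimple. Let $E$ run over its irreducible representations, so that $\sum_E\dim(E)\leq r$. A central element $z$ acts on $E$ by a scalar $\omega_E(z)$, and is determined by these scalars. If $z$ is also the class of an object, the Frobenius--Perron theorem gives
\begin{equation}\label{FP}
|\omega_E(z)|\leq\FPdim(z).
\end{equation}
The formal codegree $f_E$ is the scalar by which $\sum_X\tr(X,E)X^*$ acts on $E$, where $X$ runs over the simple objects. Thus the formal codegree of the character $\FPdim$ is $\FPdim(\C)$. If $\tau(x)$ denotes the coefficient of $\one$ in $x$, then
\begin{equation}\label{trace}
\tau(x)=\sum_E\frac{\tr(x,E)}{f_E},\qquad\text{and in particular}\qquad\sum_E\frac{\dim(E)}{f_E}=1;
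\end{equation}
see \cite[Proposition 19.2]{Lu} and \cite[Proposition 2.10]{O3}. The $f_E$ are real algebraic integers with $f_E\geq1$ \cite[Remark 2.12]{O3}, and they lie in a cyclotomic field \cite[Corollary 8.53]{ENO}. The group $\Gamma$ permutes the representations $E$, and $f_{\sigma E}=\sigma(f_E)$. Hence every conjugate of a formal codegree is again a formal codegree, and each $f_E$ has degree at most $r$.

\subsection{Induction and Forgetful Functors}
Suppose for now that $\C$ is spherical. Let $F:\ZC\to\C$ be the forgetful functor from the Drinfeld center, and let $I$ be its right adjoint. The category $\ZC$ is modular. For simple objects $Z,W$ of $\ZC$, let $\theta_Z$ be the twist and put
\[s_{Z,W}=\frac{\tr(c_{W,Z}\circ c_{Z,W})}{\dim(\C)}.\]
The matrix $s$ is symmetric and unitary, $s_{Z,W^*}=\overline{s_{Z,W}}$, and the numbers $s_{Z,\one}=\dim(Z)/\dim(\C)$ are totally real. The characters of $K(\ZC)$ are the maps $Z\mapsto s_{Z,W}/s_{\one,W}$.

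By Theorems 2.5 and 2.13 of \cite{O3}, each $E$ determines a simple summand $A_E$ of $I(\one)$ with twist $1$ and dimension $\dim(\C)/f_E$, whose character is $Z\mapsto\omega_E(F(Z))$. That is,
\begin{equation}\label{column}
s_{Z,A_E}=\frac{\omega_E(F(Z))}{f_E}.
\end{equation}
For $\sigma\in\Gamma$, let $A_\sigma$ be the object attached to the character $\sigma\circ\dim$, whose formal codegree is $\sigma(\dim(\C))$. For this object \eqref{column} reads
\begin{equation}\label{galoiscolumn}
s_{Z,A_\sigma}=\sigma(s_{Z,\one}),
\end{equation}
as in \cite[Lemma 2.1]{Sc}.

For general $\C$ we use the sphericalization $\widetilde\C$ \cite[Remark 3.1]{ENO}. This is a spherical fusion category with a tensor functor to $\C$ that is two-to-one on simple objects. Each $E$ pulls back to an irreducible representation of $K(\widetilde\C)$, with formal codegree $2f_E$; see the proof of \cite[Corollary 2.14]{O3}.

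\subsection{The Elements $z_\sigma$}
Ostrik \cite{O2} proved that each ratio $f_E/\sigma(f_E)$ is a unit. We will need to know that, as $E$ varies, these units come from one element of $K(\C)$.

\begin{prop}\label{zsigma}
For every fusion category $\C$ and every $\sigma\in\Gamma$, there is a central element $z_\sigma\in K(\C)$ such that
\[\omega_E(z_\sigma)=\frac{f_E}{\sigma(f_E)}\qquad\text{for all }E.\]
It is invertible in $K(\C)$, and it is the class of an object containing $\one$. If $\C$ is spherical, this object is $F(A_\sigma)$.
\end{prop}
\begin{proof}
First let $\C$ be spherical. By \eqref{column}, \eqref{galoiscolumn} and the symmetry of $s$,
\[\frac{\omega_E(F(A_\sigma))}{f_E}=s_{A_\sigma,A_E}=s_{A_E,A_\sigma}=\sigma(s_{A_E,\one})=\frac1{\sigma(f_E)}.\]
So the class of $F(A_\sigma)$ has the required eigenvalues. In general, take the image in $\C$ of the corresponding object of $\widetilde\C$. Its class acts on $E$ by the scalar $2f_E/\sigma(2f_E)$, as required.

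By \eqref{trace} we have $\tau(z_\sigma)=\sum_E\dim(E)/\sigma(f_E)=1$, so the object contains $\one$. Multiplication by $z_\sigma$ on $K(\C)$ has determinant $\prod_E(f_E/f_{\sigma E})^{\dim(E)^2}=1$, so $z_\sigma$ is invertible.
\end{proof}

Let $L(\C)=\qq(\FPdim(\C))$. This is a real abelian field of degree at most $r$. Fields of this kind are studied in \cite{GS}.

\begin{cor}\label{infield}
Every formal codegree of $\C$ lies in $L(\C)$. In particular, $z_\sigma$ depends only on the restriction of $\sigma$ to $L(\C)$.
\end{cor}
\begin{proof}
If $\sigma$ fixes $\FPdim(\C)$, then $\FPdim(z_\sigma)=1$. An object of dimension $1$ containing $\one$ is $\one$, so $z_\sigma=\one$ and $\sigma$ fixes every $f_E$.
\end{proof}

For example, the formal codegrees of the ring in Table \ref{example} are the roots of $t^3-14t^2+49t-49$, and its three elements $z_\sigma$ are $\one$, $\one+Y$ and $\one+X+Y$.

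\section{First Reductions}\label{red}

There are only finitely many based rings of bounded Frobenius--Perron dimension. By Ocneanu rigidity \cite[Theorem 9.1.4]{EGNO}, the same holds for fusion categories. The next lemma is what Landau's argument gives when the formal codegrees need not be rational.

\begin{lm}\label{landau}
Let $\C_1,\C_2,\ldots$ be pairwise inequivalent fusion categories of rank $r$. After passing to a subsequence, we can find a formal codegree $f_i$ of $\C_i$ and a conjugate $f_i'$ of $f_i$ such that $f_i$ is bounded and $f_i'\to\infty$.
\end{lm}
\begin{proof}
List the formal codegrees of $\C_i$, repeating $f_E$ exactly $\dim(E)$ times. Each list has at most $r$ entries, and their reciprocals add up to $1$. Passing to a subsequence, we may assume that the lists have the same length, and that the entry in each position either stays bounded or tends to infinity. Since $\FPdim(\C_i)\to\infty$, at least one position is of the second kind.

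Suppose the lemma fails. Then in each bounded position, all conjugates of the entries are bounded too. These entries are algebraic integers of degree at most $r$, so they take finitely many values, and on a further subsequence they are constant. The reciprocals of the remaining entries then have a constant sum. But this sum is positive and tends to $0$, a contradiction.
\end{proof}

\begin{cor}\label{criterion}
Fix $r$ and $B$. Only finitely many fusion categories of rank $r$ satisfy $\sigma(f_E)\leq Bf_E^2$ for all $E$ and all $\sigma\in\Gamma$. \qed
\end{cor}

\section{Categories with Dimension in a Fixed Field}\label{fixed}

Fix $r$ and a number field $L\subset\cc$. Since $L(\C)$ is always real and abelian, we may replace $L$ by its largest real abelian subfield, which does not change $L_2$. Put
\[G=\gal(L/\qq),\qquad H=\{g^2:g\in G\},\qquad n=|H|.\]
The fixed field of $H$ is $L_2$. We write $\Nm$ for the absolute norm of an element or an ideal of $L$.

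Let $U$ be the group of totally positive units $u\in\OO_L$ with $\prod_{\sigma\in H}\sigma(u)=1$. For $u\in U$, let
\[h(u)=\frac1{|G|}\sum_{g\in G}\max(0,\log g(u))\]
be its logarithmic height, and let $\fa(u)$ be the ideal of $\OO_L$ generated by the elements $g(u)-1$ for $g\in G$. We will use the following bound, whose proof is in section \ref{nt}.

\begin{prop}\label{gcd}
For every $\epsilon>0$ there is a constant $c=c(L,\epsilon)\geq0$ such that
\[\log\Nm\fa(u)\leq\epsilon h(u)+c\qquad\text{for all }u\in U\text{ with }u\neq1.\]
\end{prop}

For the rest of this section, $\C$ is a fusion category of rank $r$ with $\FPdim(\C)\in L$. By Corollary \ref{infield}, its formal codegrees lie in $L$, and $z_g$ is defined for $g\in G$.

\subsection{Congruences between Units}
For each $E$, define
\begin{equation}\label{wdef}
w_E=\prod_{\sigma\in H}\frac{f_E}{\sigma(f_E)}=\frac{f_E^n}{\prod_{\sigma\in H}\sigma(f_E)}.
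\end{equation}
The first expression and Proposition \ref{zsigma} show that $w_E$ is a totally positive unit. The second shows that $w_E\in U$. Let $\Omega$ be the set of the numbers $w_E$. It has at most $r$ elements, and it is stable under $G$ because $G$ is abelian and permutes the formal codegrees. For $w\in\Omega$, put
\[t_w=\sum_{E:\ w_E=w}\frac{\dim(E)}{f_E}\ \in L.\]

\begin{lm}\label{mass}
For every $w\in\Omega$,
\[\prod_{v\in\Omega\setminus\{w\}}\frac1{\Nm\fa(w/v)}\ \leq\ t_w\ \leq\ r\,w^{-1/n}.\]
\end{lm}
\begin{proof}
All conjugates of $f_E$ are at least $1$, so \eqref{wdef} gives $w_E\leq f_E^n$. This proves the upper bound.

For the lower bound, let $g\in G$ and define
\[x_g=z_g^{-n}\prod_{\sigma\in H}z_{g\sigma}.\]
By Proposition \ref{zsigma}, this is a central element of $K(\C)$, and
\[\omega_E(x_g)=\prod_{\sigma\in H}\frac{g(f_E)}{g\sigma(f_E)}=g(w_E).\]
Choose any element $g_v\in G$ for each $v\in\Omega\setminus\{w\}$, and consider
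\[y=\prod_{v\neq w}\bigl(x_{g_v}-g_v(v)\bigr)\ \in K(\C)\otimes\OO_L.\]
If $w_E\neq w$, then the factor with $v=w_E$ acts on $E$ by zero. If $w_E=w$, then $y$ acts on $E$ by $\prod_{v\neq w}g_v(w-v)$. Hence \eqref{trace} gives
\[t_w\prod_{v\neq w}g_v(w-v)=\tau(y)\in\OO_L.\]
Since $v$ is a unit, the elements $g(w-v)$ for $g\in G$ generate $\fa(w/v)$. The $g_v$ were arbitrary, so
\[t_w\prod_{v\neq w}\fa(w/v)\subseteq\OO_L,\qquad\text{whence}\qquad\Nm(t_w)\prod_{v\neq w}\Nm\fa(w/v)\geq1.\]
Finally, every conjugate of $t_w$ is a nonempty partial sum of $\sum_E\dim(E)/f_E=1$, and so lies in $(0,1]$. Therefore $t_w\geq\Nm(t_w)$.
\end{proof}

\begin{prop}\label{bounded}
There is a constant $B$, depending only on $L$ and $r$, such that for all $\sigma\in H$ and all $E$,
\[\FPdim(z_\sigma)\leq B\qquad\text{and}\qquad\sigma(f_E)\leq Bf_E.\]
\end{prop}
\begin{proof}
Let $w$ be the largest element of $\Omega$. The elements of $\Omega$ have norm $1$ and their conjugates lie in $\Omega$. So $w\geq1$, and $h(v)\leq\log w$ for all $v\in\Omega$. Thus $h(w/v)\leq h(w)+h(v)\leq2\log w$. Apply Proposition \ref{gcd} with $\epsilon=1/(4rn)$. By Lemma \ref{mass},
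\[\frac{\log w}{n}-\log r\ \leq\ \sum_{v\neq w}\log\Nm\fa(w/v)\ \leq\ r(2\epsilon\log w+c)=\frac{\log w}{2n}+rc.\]
Hence $w\leq B$, where $\log B=2n(\log r+rc)$.

Taking $E$ to be the character $\FPdim$, we find $\prod_{\sigma\in H}\FPdim(z_\sigma)=w_E\leq B$. Every factor is at least $1$, which proves the first inequality. Now \eqref{FP} gives $f\leq B\sigma^{-1}(f)$ for every formal codegree $f$ and every $\sigma\in H$. The second inequality is the case $f=\sigma(f_E)$.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Here $L_2=\qq$, so $H=G$. By Proposition \ref{bounded}, we have $\sigma(f_E)\leq Bf_E\leq Bf_E^2$ for all $\sigma\in\Gamma$, and Corollary \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anyfield}]
Let $V$ be an object of class $\prod_{\sigma\in H}z_\sigma$, and let $\D$ be the fusion subcategory it generates. Since each $z_\sigma$ contains $\one$, we have $z_\sigma\in K(\D)$ for all $\sigma\in H$. For the same reason, the sets of simple summands of $\one,V,V^{\otimes2},\ldots$ increase until they stabilize. So every simple object of $\D$ occurs in $V^{\otimes r}$, and
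\[\FPdim(\D)\leq\FPdim(V)^{2r}\leq B^{2nr}.\]

Write $\delta=\FPdim(\D)$, and let $e=\delta^{-1}\sum_X\FPdim(X)X$, with the sum taken over the simple objects of $\D$. Then $xe=\FPdim(x)e$ for all $x\in K(\D)$. In particular $e$ is idempotent, so the traces $\tr(e,E)$ are integers. Let $\sigma\in\Gamma$ fix $L_2$, so that its restriction to $L$ lies in $H$. Using $\tau(e)=1/\delta$ and \eqref{trace}, we compute
\[\frac1{\sigma(\delta)}=\sum_E\frac{\tr(e,E)}{\sigma(f_E)}=\tau(z_\sigma e)=\frac{\FPdim(z_\sigma)}{\delta}=\frac{\FPdim(\C)}{\delta\,\sigma(\FPdim(\C))}.\]
Thus every such $\sigma$ fixes $\FPdim(\C)/\delta$, which therefore lies in $L_2$.
\end{proof}

\begin{rem}\label{pell}
The only categorical input in this section, beyond standard facts on formal codegrees, is the existence of the elements $z_\sigma$. This is not enough over a real quadratic field. Indeed, Larson's rank $4$ rings $K_2(c)$ \cite{Lar} are defined by
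\[X^2=Z^2=cX+Y+cZ,\qquad XZ=\one+cX+cZ,\qquad XY=Z,\qquad Y^2=\one.\]
For $c>0$ they have a nontrivial element $z_\sigma=\one+cX+cZ$ with all the properties in Proposition \ref{zsigma}. Infinitely many of them have dimension in $\qq(\sqrt2)$, one for each positive solution of $c^2+1=2y^2$.
\end{rem}

\section{Categories with Dimension of Prime Degree}\label{varying}

We now let the field vary. Larson \cite{Lar} restricted the quadratic fields in her two families by counting the roots of unity needed to write a quadratic irrationality. We use a version of her idea which works in every rank.

\subsection{Twists}
Let $\C$ be spherical. Let $T$ be the diagonal matrix of twists of $\ZC$, and let $N$ be its order. The entries of $s$ lie in $\qq(\zeta_N)$ \cite{NS2}. For $b$ prime to $N$, let $\sigma_b\in\Gamma$ be an automorphism with $\sigma_b(\zeta_N)=\zeta_N^b$. The Galois symmetry of modular data \cite[Lemma 4.2 and (4-4)]{DLN} states that, when $ab\equiv1\pmod N$, the matrix $S=(s_{Z^*,W})$ satisfies
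\[\sigma_b(S)=T^bST^aST^b.\]
Take the $(\one,W)$ entry and replace the summation index by its dual. This gives
\begin{equation}\label{twists}
\sum_Zs_{\one,Z}\,\theta_Z^a\,s_{Z,W}=\theta_W^{-b}\,\sigma_b(s_{\one,W}).
\end{equation}
We will combine this with the following fact, proved in section \ref{nt}. Here $\phi$ is Euler's function.

\begin{lm}\label{gauss}
Let $\chi$ be a Dirichlet character modulo $N$ of conductor $m$, and let $\theta$ be an $N^{\text{th}}$ root of unity. Then
\[\Bigl|\frac1{\phi(N)}\sum_{a\in(\zz/N\zz)^\times}\chi(a)\theta^a\Bigr|\leq\frac{\sqrt m}{\phi(m)}.\]
\end{lm}

For the global dimension of a spherical category, a sharper form of the next bound is due to Schopieray \cite{Sc}. We need it for every formal codegree.

\begin{prop}\label{fourier}
Let $f$ be a formal codegree of any fusion category $\C$, and let $\chi$ be a character of $G=\gal(L(\C)/\qq)$ of conductor $m$. Then
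\[\Bigl|\frac1{|G|}\sum_{g\in G}\frac{\chi(g)}{g(f)}\Bigr|\leq\frac{2\sqrt m}{\phi(m)}.\]
\end{prop}
\begin{proof}
We work in the center of $\widetilde\C$. By \eqref{column}, it has a simple object $A$ with $\theta_A=1$ and $s_{\one,A}=1/(2f)$. The same applies to the formal codegree $\FPdim(\C)$, so $L(\C)\subseteq\qq(\zeta_N)$, and we may view $\chi$ as a Dirichlet character modulo $N$. By \eqref{twists},
\[\frac{\chi(b)}{2\sigma_b(f)}=\sum_Zs_{\one,Z}\,s_{Z,A}\,\overline{\chi}(a)\theta_Z^a\qquad\text{whenever }ab\equiv1\pmod N.\]
Average over $a$ and apply Lemma \ref{gauss}. Since $s$ is unitary, we have $\sum_Z|s_{\one,Z}\,s_{Z,A}|\leq1$, and the bound follows.
\end{proof}

\subsection{Bounding the Conductor}

\begin{thm}\label{conductor}
For each $r$ there is a number $M$ with the following property. If $\C$ is a fusion category of rank $r$ and $L(\C)\neq\qq$, then $L(\C)$ has a subfield other than $\qq$ of conductor at most $M$.
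\end{thm}
\begin{proof}
Otherwise there are pairwise inequivalent categories $\C_i$ of rank $r$ such that every nontrivial character of $G_i=\gal(L(\C_i)/\qq)$ has conductor at least $i$. Take $f_i$ and $f_i'$ as in Lemma \ref{landau}. Expand the function $g\mapsto1/g(f_i)$ in the characters of $G_i$, of which there are at most $r$. The trivial character cancels in the difference of two values of this function. So Proposition \ref{fourier} gives
\[\Bigl|\frac1{f_i}-\frac1{f_i'}\Bigr|\leq4r\sup_{m\geq i}\frac{\sqrt m}{\phi(m)}.\]
The right side tends to $0$. The left side does not, because $f_i$ is bounded and $f_i'\to\infty$.
\end{proof}

\begin{cor}\label{fields}
As $\C$ runs over the fusion categories of rank $r$, only finitely many of the fields $L(\C)$ have prime degree or prime power conductor.
\end{cor}
\begin{proof}
If $L(\C)$ has prime degree, then it is itself the subfield in Theorem \ref{conductor}. If $\qq\neq L(\C)\subseteq\qq(\zeta_{p^k})$, then $p\leq M$. For each $p$, the field $\bigcup_k\qq(\zeta_{p^k})$ has only finitely many subfields of degree at most $r$.
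\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
In both cases $L(\C)$ has odd degree; in (3) this is because the degree divides $p^{k-1}(p-1)/2$. By Corollary \ref{fields}, there are finitely many possibilities for $L(\C)$. We apply part (1) to each of them.
\end{proof}

\section{Categories of Odd Dimension}\label{oddsec}

Throughout this section, $\C$ is a spherical fusion category of rank $r$ and odd dimension. By the Cauchy theorem of \cite{BNRW}, the numbers $N$ and $\dim(\C)$ have the same prime ideal divisors, so $N$ is odd. Let $b=(N+1)/2$ and $\beta=\sigma_b$.

\subsection{Frobenius--Schur Indicators}
For a simple object $X$, the indicator $\nu_2(X)$ is $\pm1$ if $X$ is self-dual and $0$ otherwise. By Theorems 4.1 and 7.5 of \cite{NS1}, for simple $X\in\C$ and simple $Y\in\ZC$ we have
\begin{align}
\nu_2(X)&=\sum_Z[F(Z):X]\,s_{\one,Z}\,\theta_Z^2,\label{indC}\\
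\nu_2(Y)&=\sum_{Z,W}[Z\otimes W:Y]\,s_{\one,Z}\,s_{\one,W}\,\theta_Z^2\,\theta_W^{-2}.\label{indZ}
\end{align}
Since $N$ is odd, both sums can be evaluated by Galois symmetry, an idea going back to Gannon \cite{Ga}.

\begin{prop}\label{doubling}
Every formal codegree $f$ of $\C$ satisfies $\beta^{-1}(f)\leq rf^2$.
\end{prop}
\begin{proof}
By \eqref{indC}, we have $\sum_X\nu_2(X)X=\sum_Zs_{\one,Z}\theta_Z^2F(Z)$. This element is central. By \eqref{column} and \eqref{twists}, it acts on $E$ by
\[f_E\sum_Zs_{\one,Z}\,\theta_Z^2\,s_{Z,A_E}=\frac{f_E}{\beta(f_E)},\]
so it equals $z_\beta$. Hence $\tau(z_\beta^2)$ is the number of self-dual simple objects of $\C$, and \eqref{trace} gives
\[\sum_E\dim(E)\frac{f_E}{\beta(f_E)^2}=\tau(z_\beta^2)\leq r.\]
Now keep only a term with $f_E=\beta^{-1}(f)$.
\end{proof}

\begin{prop}\label{selfdual}
For every $\sigma\in\Gamma$, we have $\FPdim(z_\sigma)\leq\FPdim(z_\beta)^2$.
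\end{prop}
\begin{proof}
In $K(\ZC)\otimes\cc$, put $u_\pm=\sum_Zs_{\one,Z}\theta_Z^{\pm2}Z$. Equation \eqref{indZ} says that $u_+u_-=\sum_Y\nu_2(Y)Y$. Since $s_{\one,W}$ is real, $\sigma_b$ and $\sigma_{-b}$ agree on it. So by \eqref{twists}, the character attached to $W$ takes the value
\[\theta_W^{\mp b}\,\frac{\beta(s_{\one,W})}{s_{\one,W}}\]
on $u_\pm$. By \eqref{galoiscolumn}, it takes the value $\beta(s_{\one,W})/s_{\one,W}$ on $A_\beta$. This holds for all $W$, so
\[A_\beta^2=u_+u_-=\sum_Y\nu_2(Y)Y.\]
Thus every self-dual simple object of $\ZC$ is a summand of $A_\beta\otimes A_\beta$. The object $A_\sigma$ is self-dual, because its column \eqref{galoiscolumn} is real. Applying $F$ and taking dimensions finishes the proof.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{odd}]
For (1), we use the notation of section \ref{fixed}, with $B\geq1$ as in Proposition \ref{bounded}. The hypothesis on $L$ says that $H$ has index at most $2$ in $G$. There are two cases, according to the restriction of $\beta$ to $L$.

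\medskip
\noindent\textbf{Case 1:} $\beta\in H$. By Propositions \ref{bounded} and \ref{selfdual}, we have $\FPdim(z_g)\leq B^2$ for every $g\in G$. As before, \eqref{FP} then gives $g(f)\leq B^2f$ for every formal codegree $f$ and every $g\in G$.

\medskip
\noindent\textbf{Case 2:} $\beta\notin H$. Then $G=H\cup H\beta^{-1}$. By Propositions \ref{bounded} and \ref{doubling}, we have $g(f)\leq Brf^2$ for every formal codegree $f$ and every $g\in G$.

\medskip
\noindent
In both cases $g(f)\leq rB^2f^2$, so Corollary \ref{criterion} proves (1). In (2) and (3) the real field $L(\C)$ is cyclic over $\qq$, and so has at most one quadratic subfield. Corollary \ref{fields} leaves finitely many possibilities for it, and we apply (1) to each.
\end{proof}

\section{Units and Sums of Roots of Unity}\label{nt}

It remains to prove Proposition \ref{gcd} and Lemma \ref{gauss}. Bugeaud, Corvaja and Zannier \cite{BCZ} showed that $\gcd(a^k-1,b^k-1)$ grows subexponentially in $k$ when the integers $a,b>1$ are multiplicatively independent. We need the following extension to number fields.

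\begin{thm}[{\cite[Proposition 2]{CZ}}]\label{CZthm}
Let $L$ be a number field and let $\epsilon>0$. All but finitely many multiplicatively independent pairs of units $u,v\in\OO_L^\times$ satisfy
\[\sum_\mu\min\bigl(0,\ \log\max(|u-1|_\mu,|v-1|_\mu)\bigr)\geq-\epsilon\max(h(u),h(v)).\]
Here $h$ is the absolute logarithmic height, and $\mu$ runs over all places of $L$, normalized so that $h(x)=\sum_\mu\max(0,\log|x|_\mu)$.
\end{thm}

Let $(u-1,v-1)$ denote the ideal generated by $u-1$ and $v-1$. The finite places contribute $-[L:\qq]^{-1}\log\Nm(u-1,v-1)$ to the sum above, and the infinite places contribute at most $0$. After rescaling $\epsilon$ and absorbing the exceptions into a constant $c=c(L,\epsilon)\geq0$, we obtain
\begin{equation}\label{CZeq}
\log\Nm(u-1,v-1)\leq\epsilon\max(h(u),h(v))+c
\end{equation}
for all multiplicatively independent units $u$ and $v$.

\begin{proof}[Proof of Proposition \ref{gcd}]
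Let $u\in U$ with $u\neq1$. Since $u$ is positive, it is not a root of unity, and $h(u)>0$. We claim that $u$ is multiplicatively independent of one of its conjugates.

Suppose not. Then for each $g\in G$ there is a relation $g(u)^k=u^l$ with $(k,l)\neq(0,0)$. Conjugates have equal height, so $|k|=|l|$, and total positivity gives $g(u)=u^{\pm1}$. Hence $g^2(u)=u$ for every $g\in G$, and
\[u^n=\prod_{\sigma\in H}\sigma(u)=1.\]
This contradicts $u\neq1$, and proves the claim.

Choose a conjugate $v$ independent of $u$. The ideal $\fa(u)$ contains $(u-1,v-1)$, and $h(v)=h(u)$. So the proposition follows from \eqref{CZeq}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gauss}]
Let $d$ be the order of $\theta$. Then $\theta^a$ is constant on the fibers of $(\zz/N\zz)^\times\to(\zz/d\zz)^\times$. If $m\nmid d$, then $\chi$ sums to zero on each fiber, and the average vanishes.

If $m\mid d$, the average equals $\phi(d)^{-1}\sum_{a\in(\zz/d\zz)^\times}\chi(a)\theta^a$. Up to a root of unity, this last sum is the Gauss sum of a character modulo $d$ with conductor $m$. Its absolute value is therefore $0$ or $\sqrt m$ \cite[Theorems 9.7 and 9.10]{MV}. Since $\phi(d)\geq\phi(m)$, the lemma follows.
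\end{proof}

\end{document}
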